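\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Can}{\mathcal{C}_{\mathrm{an}}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\Heis}{\mathrm{Heis}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cs}{cs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\newtheorem*{thmA}{Theorem \ref{Thm:concordance}}
\newtheorem*{thmB}{Theorem \ref{Thm:homomorphism}}
\newtheorem*{thmC}{Theorem \ref{Thm:eta}}
\newtheorem*{corD}{Corollary \ref{Cor:satellite}}

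\title{Knot groups, eta invariants and concordance orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gordon proved that the group of the smaller knot in a ribbon concordance injects into the fundamental group of the exterior. We prove a version of this for arbitrary topological concordances. If $K$ has anisotropic rational Blanchfield form, for example if its Alexander polynomial is irreducible, then no concordance from $K$ can kill an element which survives in a torsion-free nilpotent quotient of the commutator subgroup. When that subgroup is residually torsion-free nilpotent, the whole knot group injects.

The application is to concordance orders. We obtain a real-valued homomorphism on the subgroup of the topological concordance group generated by all anisotropic knots. For a hyperbolic knot with residually torsion-free nilpotent commutator subgroup, its value is the hyperbolic eta invariant. Such an anisotropic knot therefore has infinite order unless its Chern--Simons invariant is a multiple of $1/4$.
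\end{abstract}

\section{Introduction}

In this section we explain what makes concordance orders hard to find, and we state our results. Concordances and slice discs are locally flat, and $\C$ is the topological concordance group. All of our obstructions therefore apply in the smooth category too.

\subsection{What does a concordance remember?}

The only known torsion in $\C$ comes from negative amphicheiral knots. It is expected that there is no other, but it is open even whether torsion of order greater than $2$ exists (see \cite[Chapter 10]{Collins} and \cite{KS}). If the expectation is right, then a knot which cannot be simplified by a concordance should have finite order only when it is amphicheiral. Geometric measures of chirality ought then to obstruct finite order. For this to happen, a concordance would have to remember a great deal about the knots at its ends.

A \emph{ribbon} concordance does. Gordon \cite{Gordon} showed that the group of the smaller knot injects into the group of the exterior. He also identified knots which no ribbon concordance can simplify: those whose rational Blanchfield form is anisotropic and whose commutator subgroup is transfinitely nilpotent. Both arguments use the absence of $3$-handles. The exterior of a general concordance can have extra first and second homology in its infinite cyclic cover, and then Stallings' theorem on central series \cite{Stallings65} does not apply.

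\subsection{The problem with metabolisers}

The established way to prove that $K$ has infinite order is to use Casson--Gordon invariants \cite{CG86}, either as signatures \cite{LN} or as twisted Alexander polynomials \cite{KL}. One has to defeat every metaboliser of every multiple of $K$. Collins \cite{Collins} gave criteria for doing so which settle nearly all knots of up to $12$ crossings. More recently, Brejevs \cite{Brejevs} has extended the polynomial obstruction to covers of any degree, and Livingston \cite{Livingston} has obstructed $2$-torsion with Goeritz forms.

The $L^2$ signatures of Cochran, Orr and Teichner \cite{COT03} see deeper into the knot group, but they depend on a whole tower of metabolisers. To exploit them, Cochran and Teichner \cite{CT} and Cochran and Kim \cite{CK} build a special finite set of curves of which \emph{at least one} survives in any slice disc exterior, and tie in companions with very large signatures.

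The closest result to ours is that of Davis \cite{Davis}. He observed that anisotropy makes the \emph{metabelian} $L^2$ signature independent of the metaboliser, so that it obstructs torsion. We carry this idea from the Alexander module through the entire rational lower central series of the commutator subgroup. For links, Harvey \cite{Harvey} obtained concordance invariants in a similar way from an injectivity theorem.

\subsection{Outline and main results}

Write $G_K$ for the group of a knot $K$ and $\pi_K$ for its commutator subgroup. For a group $A$, let $\gamma_\infty(A)$ consist of the elements which die in every torsion-free nilpotent quotient. We say that $K$ is \emph{RTFN} if $\gamma_\infty(\pi_K)=1$, that is, if $\pi_K$ is residually torsion-free nilpotent. Fibred knots are RTFN, since $\pi_K$ is free. So are two-bridge knots \cite{Johnson}, and alternating knots whose Alexander polynomial has prime power leading coefficient \cite{MM}.

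We call $K$ \emph{anisotropic} if its rational Alexander module is non-zero and the Blanchfield form vanishes on no non-zero submodule. This holds whenever $\Delta_K\neq 1$ is a product of distinct symmetric irreducible polynomials.

\begin{thmA}
Let $K$ be anisotropic and let $W$ be the exterior of a concordance from $K$ to any knot. Then the kernel of $G_K\to\pi_1(W)$ is contained in $\gamma_\infty(\pi_K)$. If $K$ is also RTFN, then $G_K$ injects into $\pi_1(W)$.
\end{thmA}

The proof shows that the quotient $G_K/\gamma_\infty(\pi_K)$ is present, undamaged, in every concordance. We use it to define an $L^2$ signature $\rho_\infty(K)\in\R$ which involves no choices. Let $\Can\subset\C$ be the subgroup generated by the anisotropic knots.

\begin{thmB}
There is a homomorphism $\Can\to\R$ which takes each anisotropic knot $K$ to $\rho_\infty(K)$. In particular, if $\rho_\infty(K)\neq0$ then $K$ has infinite order in $\C$.
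\end{thmB}

For RTFN knots this is an invariant of the universal cover, and so it can be read off from the geometry. Let $\eta$ be the Atiyah--Patodi--Singer invariant of the signature operator of a closed hyperbolic $3$-manifold. Let $\cs(K)\in\R/\frac12\Z$ be the Chern--Simons invariant of a hyperbolic knot complement, normalised as in \cite{CGHN}.

\begin{thmC}
Let $K$ be hyperbolic, anisotropic and RTFN. Then the limit
\[ \eta(K):=\lim_{n\to\infty}\tfrac12\bigl(\eta(S^3_{1/n}(K))+\eta(S^3_{-1/n}(K))\bigr) \]
exists and equals $\rho_\infty(K)$. Consequently:
\begin{enumerate}
\item if $K_1,\dots,K_r$ are such knots and $\sum a_iK_i=0$ in $\C$, then $\sum a_i\eta(K_i)=0$;
\item if $\cs(K)$ is neither $0$ nor $1/4$, then $K$ has infinite order in $\C$.
\end{enumerate}
\end{thmC}

Thus one geometric number deals with all multiples of $K$ at once. For satellites we obtain a statement which needs neither a special axis nor a large companion.

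\begin{corD}
Let $R$ be anisotropic and RTFN. Let $c$ be an unknotted curve representing any non-trivial element of $\pi_R$, and let $R(c,J)$ be the satellite with axis $c$ and companion $J$. Then the concordance class of $R(c,J)$ determines $\int_{S^1}\sigma_\omega(J)$. If $R$ has finite order and this integral is non-zero, then $R(c,J)$ has infinite order.
\end{corD}

These results do not determine the torsion of $\C$. They say nothing about the order of a knot with $\rho_\infty=0$, or of a knot outside $\Can$.

The paper is organised as follows.
\begin{itemize}
\item \textbf{Section 2:} Background on slice disc exteriors, duality and nilpotent quotients.
\item \textbf{Section 3:} How a derivation splits a pro-$p$ group as a free product.
\item \textbf{Section 4:} The proof of the injectivity theorem.
\item \textbf{Section 5:} The homomorphism $\rho_\infty$ and its value on hyperbolic knots.
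\item \textbf{Sections 6 and 7:} Examples and open problems.
\end{itemize}

\section{Background}

In this section we collect what we need about infinite cyclic covers. The guiding fact, due to Milnor, is that they behave like compact manifolds of one dimension lower.

\begin{notation}
The exterior of $K$ is $X$, with meridian $\mu$, longitude $\lambda$ and base point on $\partial X$. A subscript $\infty$ on a space denotes its infinite cyclic cover, with deck transformation $t$. So $\pi_K=\pi_1(X_\infty)$, and $t$ acts by conjugation by $\mu$. We put $V=H_1(X_\infty;\Q)$ and fix a lift $S\subset X_\infty$ of a Seifert surface. The reversed mirror image of $K$ is $-K$. A \emph{derivation} from a group to a module is a map with $d(gh)=d(g)+g\,d(h)$. A module is \emph{unipotent} if it has a finite filtration with trivial action on the quotients.
\end{notation}

\subsection{Slice disc exteriors}\label{Sec:exterior}

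Suppose that $K_1\#\dots\#K_n$ is slice, and let $W$ be the exterior of a slice disc. Its boundary is the $0$-surgery
\[ M=(S^1\times P)\cup X_1\cup\dots\cup X_n. \]
Here $P$ is a sphere with $n$ holes, and the exterior $X_i$ of $K_i$ is attached with $\mu_i$ along $S^1$ and $\lambda_i$ along a component of $\partial P$. We write $\Gamma=\pi_1(W_\infty)$. Since $W$ has the homology of a circle, $H_j(W_\infty;\Q)$ is finite-dimensional and $t-1$ acts invertibly on it for $j\geq1$ \cite{Milnor}.

From now until the end of Section 4, $K$ is one of the summands $K_i$ and $X\subset M$ is its exterior.

\begin{lemma}\label{Lemma:linear}
If $K$ is anisotropic, then $V\to H_1(W_\infty;\Q)$ is injective.
\end{lemma}

\begin{proof}
The module $V$ is an orthogonal summand of $H_1(M_\infty;\Q)$. The Blanchfield form vanishes on the kernel of $H_1(M_\infty;\Q)\to H_1(W_\infty;\Q)$ \cite[Theorem 4.4]{COT03}, so this kernel meets $V$ trivially.
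\end{proof}

\subsection{Duality in infinite cyclic covers}

Let $U$ be a compact connected oriented $m$-manifold with a connected infinite cyclic cover whose homology over a field $k$ is finite-dimensional. Milnor's theorem \cite{Milnor} says that $H_{m-1}(U_\infty,\partial U_\infty;k)\cong k$, and that cap product with a generator is an isomorphism
\[ H^j(U_\infty,\partial U_\infty;k)\longrightarrow H_{m-1-j}(U_\infty;k) \]
for every $j$. For $U=X$ the generator is $[S]$, over any field.

The boundary of $X_\infty$ is an open annulus with core $\lambda$. By the exact sequence of the triple $(X_\infty,\partial X_\infty,*)$, for any $\pi_K$-module $E$ we have
\[ Z(E):=H^1(X_\infty,\partial X_\infty;E)=\{\text{derivations } d\colon\pi_K\to E \text{ with } d(\lambda)=0\}. \]
If $e$ is a class in $H^1(X_\infty)$ with coefficients in a module dual to $E$, we write $\langle d,e\rangle=(d\cup e)[S]$.

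Choose standard generators $a_j,b_j$ of $\pi_1(S)$, so that $\lambda=\prod_j[a_j,b_j]$, and put
\[ \theta=\sum_j a_j\wedge b_j\in\Lambda^2V. \]

\begin{lemma}\label{Lemma:duality}\mbox{}
\begin{enumerate}
\item The element $\theta$ is non-degenerate and $t$-invariant.
\item Let $E$ be a finite unipotent $\pi_K$-module of $p$-power order, and let $E^\vee=\Hom(E,\Q/\Z)$. Then the pairing $Z(E)\times H^1(X_\infty;E^\vee)\to\Q/\Z$ is perfect.
\item Let $E$ be a finite-dimensional unipotent representation of $\Gamma$ over a field of characteristic zero. Suppose $d\in Z(E)$ has $\langle d,e\rangle=0$ for all $e$ coming from $H^1(W_\infty;E^*)$. Then $d$ extends to a derivation of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $Z(\Q)=V^*$ and $\theta(u,v)=\pm\langle u,v\rangle$. This is non-degenerate by Milnor's theorem, and it is invariant because $t[S]=[S]$.

(2) Cap product with the integral class $[S]$ is an isomorphism in all degrees for the module $\F_p$. By the five lemma it is one for $E$. Finally, $H^1(X_\infty;E^\vee)$ is the dual of the finite group $H_1(X_\infty;E)$.

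(3) Let $z$ generate $H_3(W_\infty,M_\infty;\Q)$. Duality gives $H_3(W_\infty;\Q)=0$, so $\partial z\neq0$. The group $H_2(M_\infty;\Q)\cong\Q$ is generated by the closed surface $\widehat S$ made from $P$ and Seifert surfaces for the $K_i$. We may therefore assume that $\partial z=[\widehat S]$.

Extend $d$ by zero, using excision, to get $u\in H^1(M_\infty;E)$. The hypothesis says that $u\cap[\widehat S]$ maps to zero in $H_1(W_\infty;E)$. Up to sign this image is $\delta u\cap z$, where $\delta u\in H^2(W_\infty,M_\infty;E)$. By Milnor's theorem and the five lemma, $\delta u=0$. Hence $u$ comes from $H^1(W_\infty;E)$. So $d$ extends to $\Gamma$ up to an inner derivation, and inner derivations extend too.
\end{proof}

\subsection{Nilpotent quotients}

For a group $A$, let $I\subset\Q A$ be the augmentation ideal and put $\gamma_k(A)=A\cap(1+I^k)$. By the theorem of Hall and Jennings \cite[Chapter 11]{Passman}, this is the rational lower central series: $A/\gamma_k(A)$ is the largest torsion-free nilpotent quotient of class less than $k$. Thus $\gamma_\infty(A)=\bigcap_k\gamma_k(A)$.

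We have $I/I^2=H_1(A;\Q)$. Since $H_2(A;\Q)$ is the kernel of $I\otimes_{\Q A}I\to I$, there is also a natural exact sequence
\begin{equation}\label{Eq:quadratic}
H_2(A;\Q)\longrightarrow H_1(A;\Q)\otimes H_1(A;\Q)\longrightarrow I^2/I^3\longrightarrow0.
\end{equation}

The next lemma is an algebraic way of saying that a separating curve on the fibre cannot die in $W$.

\begin{lemma}\label{Lemma:separating}
Suppose that $V$ injects into $H_1(\Gamma;\Q)$. Extend scalars to a field of characteristic zero, and suppose that $V=V_1\oplus V_2$ with $V_2\neq0$ and $\theta=\theta_1+\theta_2$ with $\theta_i\in\Lambda^2V_i$. Then $\theta_2$ has non-zero image under the map
\[ \Lambda^2V\to I^2/I^3,\qquad x\wedge y\mapsto xy-yx, \]
where $I$ is the augmentation ideal of $\Gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the kernel. By \eqref{Eq:quadratic} it is a $t$-invariant subquotient of $H_2(W_\infty;\Q)$, with scalars extended, so $\mathcal R=(t-1)\mathcal R$. Regard elements of $\Lambda^2V$ as maps $V^*\to V$. The functional $\xi\mapsto\tr(\xi\theta^{-1})$ is $t$-invariant by Lemma \ref{Lemma:duality}(1), so it vanishes on $\mathcal R$. Its value on $\theta_2$ is $\dim V_2\neq0$.
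\end{proof}

\section{Splitting a pro-$p$ group}

Stallings' theorem on ends \cite{Stallings68} turns a derivation with values in the group ring into a free product decomposition. We need a relative version for torsion-free pro-$p$ groups. Other pro-$p$ analogues of Stallings' results appear in \cite{WZ}, but we have no reference for the statement below, so we prove it. In this section all maps are continuous, all modules are profinite, and $\amalg$ is the free pro-$p$ product.

\begin{proposition}\label{Prop:split}
Let $H$ be a finitely generated torsion-free pro-$p$ group and let $\lambda\in H$. Suppose that there is a non-zero derivation $d\colon H\to\F_p[[H]]$ with $d(\lambda)=0$. Then $H=H_1\amalg H_2$ with $\lambda\in H_1$ and $H_2\neq1$.
\end{proposition}

The plan is to lift $d$ to a new embedding of $H$ in $H\amalg\Z_p$. We have $H\amalg\Z_p=\Phi\rtimes H$, where $\Phi$ is the free pro-$p$ group on the profinite space $H$. Let $J$ be the augmentation ideal of $T=\F_p[[\Phi]]$, let $J^n$ be its closed powers, and put $\Phi_n=\Phi\cap(1+J^n)$.

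The group $\Phi$ is the inverse limit of the free pro-$p$ groups on the finite quotients $Q$ of $H$. The Magnus embedding \cite{Lazard} therefore gives isomorphisms of $H$-modules
\[ T_n:=J^n/J^{n+1}=\varprojlim_Q\,\F_p[Q]^{\otimes n},\qquad L_n:=\Phi_n/\Phi_{n+1}=\varprojlim_Q\,L_n(\F_p[Q]). \]
Here $L_n(\F_p[Q])\subset\F_p[Q]^{\otimes n}$ is the degree $n$ part of the free restricted Lie algebra on the set $Q$. In particular $L_1=\F_p[[H]]$.

\begin{lemma}\label{Lemma:projective}
For $n\geq1$ the $\F_p[[H]]$-modules $T_n$ and $T_n/L_n$ are projective.
\end{lemma}

\begin{proof}
Write either module as $E=\varprojlim E_Q$. It suffices to show that $H_1(H;E)=\varprojlim H_1(Q;E_Q)$ vanishes \cite{Brumer}.

Sort the monomials according to the set of letters which occur in them. The free restricted Lie algebra respects this sorting, so $E_Q=\bigoplus_YE_{Q,Y}$, where $Y$ runs over the subsets of $Q$ with $1\leq|Y|\leq n$. The group $Q$ permutes the summands. The stabiliser $Q_Y$ acts freely on $Y$, so it has order at most $n$. By Shapiro's lemma, $H_1(Q;E_Q)$ is generated by the images of the groups $H_1(Q_Y;E_{Q,Y})$.

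Given $Q$, there is a larger finite quotient $Q'$ in which every element of order at most $n$ maps trivially to $Q$. Otherwise compactness would produce a non-trivial torsion element of $H$. The map $H_1(Q';E_{Q'})\to H_1(Q;E_Q)$ is then zero, so the inverse limit vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:split}]
Call a map $c$ from $H$ to a group with $H$-action a \emph{cocycle} if $c(gh)=c(g)\,g(c(h))$ and $c(\lambda)=1$. Thus $d$ is a cocycle with values in $\Phi/\Phi_2$. We claim that for $n\geq2$ every cocycle $c\colon H\to\Phi/\Phi_n$ lifts to $\Phi/\Phi_{n+1}$.

\textbf{Step 1: lifting to the units.} Regard $c(g)$ as a unit of $T/J^n$. The formula $g*x=c(g)\,g(x)$ defines a new action of $H$ on $J/J^{n+1}$ and on its quotient $J/J^n$. It agrees with the old action on each layer $T_j$. By Lemma \ref{Lemma:projective}, $J/J^n$ is projective for the new action, so there is an equivariant linear section $s\colon J/J^n\to J/J^{n+1}$.

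The map $u(g)=c(g)-1\in J/J^n$ satisfies $u(gh)=u(g)+g*u(h)$ and $u(\lambda)=0$. Put $\tilde c(g)=1+s(u(g))$. Then $\tilde c(\lambda)=1$ and
\[ \tilde c(gh)=\tilde c(g)+\tilde c(g)\,g(\tilde c(h)-1)=\tilde c(g)\,g(\tilde c(h)). \]
So $\tilde c$ is a cocycle with values in the units of $T/J^{n+1}$, and it lifts $c$.

\textbf{Step 2: returning to the group.} The values of $\tilde c$ lie in the subgroup $(\Phi/\Phi_{n+1})\cdot(1+T_n)$. The second factor is central, and it meets the first in $1+L_n$. By Lemma \ref{Lemma:projective} we can write $T_n=L_n\oplus L'$ as $H$-modules. The subgroup is therefore equivariantly the direct product $(\Phi/\Phi_{n+1})\times(1+L')$. Projecting $\tilde c$ to the first factor proves the claim.

\textbf{Step 3: the splitting.} In the limit we get a cocycle $c\colon H\to\Phi$ lifting $d$. Then $\iota(g)=c(g)g$ embeds $H$ in $\Phi\rtimes H=H\amalg\Z_p$. We have $\iota(\lambda)=\lambda\in H$, whereas $\iota(H)\not\subset H$ because $d\neq0$.

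The Kurosh theorem of Herfort and Ribes \cite{HR} says that a finitely generated closed subgroup of a free pro-$p$ product is the free product of a free pro-$p$ group and its intersections with suitable conjugates of the factors, one for each double coset. After conjugating this decomposition within $\iota(H)$, we find that $\iota(H)\cap H$ is a free factor of $\iota(H)$. It is proper and contains $\iota(\lambda)$.
\end{proof}

\section{The knot group inside a concordance}

In this section we prove the following theorem, keeping the notation of Section \ref{Sec:exterior}.

\begin{theorem}\label{Thm:injective}
If $H_1(X_\infty;\Q)\to H_1(W_\infty;\Q)$ is injective, then so is
\[ G_K/\gamma_\infty(\pi_K)\longrightarrow\pi_1(W)/\gamma_\infty(\Gamma). \]
\end{theorem}

Here is the idea. Pretend that $X_\infty$ is a compact surface in the boundary of a compact $3$-manifold $W_\infty$. If its fundamental group did not inject, the loop theorem would provide a compressing curve. The hypothesis forces that curve to be separating, and Lemma \ref{Lemma:separating} forbids this. Casson and Gordon \cite{CG83} introduced this use of duality, in their loop theorem for fibred ribbon knots. For a general knot there is no such surface and $\pi_K$ is not finitely generated, so we work in a pro-$p$ completion.

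\subsection{Passing to a pro-$p$ group}

Write $\pi=\pi_K$, and choose a prime $p$ which does not divide the leading coefficient of $\Delta_K$. The Alexander module $H_1(\pi;\Z)$ has no $\Z$-torsion and is annihilated by $\Delta_K$, so $H_1(\pi;\Z)\otimes\Z_{(p)}$ is free of finite rank. Hence the pro-$p$ completion $F$ of $\pi$ is finitely generated, and its abelianisation is a lattice in $V\otimes\Q_p$.

Let $E_k=\Q_p\otimes(\Q\Gamma/I^k)$. This is a finite-dimensional algebra, and it is a unipotent $\Gamma$-module under left multiplication. Let $B_k\subset E_k$ be the $\Z_p$-span of the image of $\pi$. It is a finitely generated $\Z_p$-module, because it is filtered by quotients of finitely many tensor powers of $H_1(\pi;\Z_p)$. The image of $\pi$ lies in $1+(\text{a nilpotent ideal of }B_k)$, which is a pro-$p$ group. So the map from $\pi$ extends continuously to $F$. Define
\[ H=\text{image of } F \text{ in }\prod_kE_k^\times,\qquad N=\ker(F\to H). \]
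The finitely generated pro-$p$ group $H$ is torsion-free, since unipotent groups in characteristic zero are.

The same construction with $\pi$ in place of $\Gamma$ shows that the kernel of $\pi\to F$ lies in $\gamma_\infty(\pi)$. An element of $G_K$ which maps into $\gamma_\infty(\Gamma)$ belongs to $\pi$ and is trivial in $H$. So Theorem \ref{Thm:injective} will follow once we show that $N=1$.

\begin{lemma}\label{Lemma:factor}\mbox{}
\begin{enumerate}
\item Let $e$ be a derivation from $\Gamma$ to a finite-dimensional unipotent $\Q_p$-representation. Then $e|_\pi$ extends uniquely to a continuous derivation of $F$, and this extension vanishes on $N$.
\item The ring homomorphism $\Z_p[[H]]\to\prod_kE_k$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A derivation with values in $E$ amounts to an action on $E\oplus\Q_p$ by block triangular matrices. This action is unipotent, so it factors through some $E_k$. Its restriction to $\pi$ therefore extends continuously to $H$. Uniqueness holds because $\pi$ is dense in $F$.

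(2) An element of $\Z_p[[H]]$ is a $\Z_p$-valued measure on $H$. If it maps to zero, then it annihilates every matrix coefficient of every finite-dimensional unipotent representation of $\Gamma$. These functions on $H$ form an algebra, since a tensor product of unipotent representations is unipotent. They include the constants and they separate points. By the $p$-adic Stone--Weierstrass theorem \cite{Kaplansky} they are dense in $C(H,\Q_p)$, so the measure is zero.
\end{proof}

\subsection{From a relation to a derivation}

\begin{proposition}\label{Prop:derivation}
If $N\neq1$, then there is a non-zero continuous derivation $H\to\F_p[[H]]$ which vanishes on $\lambda$.
\end{proposition}

\begin{proof}
We take the Poincar\'e dual of an element of $N$.

\textbf{Step 1: choosing the element.} The Frattini series of $F$ consists of open normal subgroups with trivial intersection. Let $U$ be the last term which contains $N$. Then there are $r\in N$ and a continuous homomorphism $\chi\colon U\to\F_p$ with $\chi(r)\neq0$.

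\textbf{Step 2: its dual.} Let $E$ be a finite continuous quotient ring of $\Z_p[[H]]$. Both $E$ and $E^\vee$ are unipotent $\pi$-modules. Every derivation from $\pi$ to either of them extends uniquely to $F$, because it defines a homomorphism to a finite $p$-group. Since $r$ acts trivially on $E^\vee$, the rule $e\mapsto e(r)(1)$ is a well-defined functional on $H^1(X_\infty;E^\vee)$. By Lemma \ref{Lemma:duality}(2) there is a unique $d_E\in Z(E)$ such that
\begin{equation}\label{Eq:dual}
\langle d_E,e\rangle=e(r)(1)\qquad\text{for all } e\in H^1(X_\infty;E^\vee).
\end{equation}
By uniqueness the $d_E$ are compatible. They give a continuous derivation $d\colon F\to\Z_p[[H]]$ with $d(\lambda)=0$.

Take $E=\F_p[F/U]$, and let $e$ correspond to $\chi$ under Shapiro's lemma. The right-hand side of \eqref{Eq:dual} is then $\chi(r)\neq0$. Hence $d\neq0$.

\textbf{Step 3: $d$ vanishes on $N$.} Let $d_k\colon F\to B_k\subset E_k$ be the image of $d$. Take any derivation $e\colon\Gamma\to E_k^*$. By Lemma \ref{Lemma:factor}(1) it gives a continuous derivation of $F$ with $e(r)=0$. Restrict its values to $B_k$. As $F$ is compact, we may scale $e$ so that these restrictions lie in $\Hom(B_k,\Z_p)$. Applying \eqref{Eq:dual} to $E=B_k/p^mB_k$ for every $m$ gives $\langle d_k,e\rangle=0$.

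By Lemma \ref{Lemma:duality}(3), $d_k|_\pi$ extends to a derivation of $\Gamma$. So $d_k(N)=0$ by Lemma \ref{Lemma:factor}(1). This holds for all $k$, and Lemma \ref{Lemma:factor}(2) now gives $d(N)=0$.

Thus $d$ is a non-zero derivation $H\to\Z_p[[H]]$ with $d(\lambda)=0$. Divide it by the largest power of $p$ which divides all of its values, and reduce modulo $p$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{Thm:injective}]
Suppose that $N\neq1$. Propositions \ref{Prop:derivation} and \ref{Prop:split} give $H=H_1\amalg H_2$ with $\lambda\in H_1$ and $H_2\neq1$.

By hypothesis the composite $F^{\mathrm{ab}}\to H^{\mathrm{ab}}\to H_1(\Gamma;\Q_p)$ is injective. So $H^{\mathrm{ab}}=F^{\mathrm{ab}}$ is a lattice in $V\otimes\Q_p$, and
\[ V\otimes\Q_p=V_1\oplus V_2,\qquad V_i=H_i^{\mathrm{ab}}\otimes\Q_p. \]
The group $H_2^{\mathrm{ab}}$ is non-trivial and torsion-free, so $V_2\neq0$.

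We first show that $\theta$ has no mixed term. Let $u\colon H_1\to\Z_p$ and $v\colon H_2\to\Z_p$ be continuous homomorphisms. Map $H$ to the upper unitriangular $3\times3$ matrices over $\Z_p$ by putting $u$ in position $(1,2)$ and $v$ in position $(2,3)$. Since $\lambda=\prod[a_j,b_j]$, the $(1,3)$ entry of its image is $\theta(u,v)$. Since $\lambda\in H_1$, this entry is zero. Hence $\theta=\theta_1+\theta_2$ with $\theta_i\in\Lambda^2V_i$.

Now let $f\colon H\to H_2\subset H$ be the retraction which kills $H_1$. Then $\prod_j[f(a_j),f(b_j)]=f(\lambda)=1$. Read in $E_3$, this equation says that $\theta_2$ maps to zero in $\Q_p\otimes I^2/I^3$. This contradicts Lemma \ref{Lemma:separating}.
\end{proof}

\begin{theorem}\label{Thm:concordance}
Let $K$ be anisotropic and let $W$ be the exterior of a concordance from $K$ to any knot. Then the kernel of $G_K\to\pi_1(W)$ is contained in $\gamma_\infty(\pi_K)$. If $K$ is also RTFN, then $G_K$ injects into $\pi_1(W)$.
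\end{theorem}

\begin{proof}
The exterior of a concordance from $K$ to $K'$ is the exterior of a slice disc for $K\#-K'$. Apply Lemma \ref{Lemma:linear} and Theorem \ref{Thm:injective}.
\end{proof}

\section{Detecting infinite order}

In this section we turn injectivity into a numerical obstruction, and then identify that number for hyperbolic knots.

\subsection{$L^2$ signatures}

Let $Y$ be a closed oriented $3$-manifold and $\phi\colon\pi_1(Y)\to G$ a homomorphism to a countable group. Let $Y_\phi$ be the cover with fundamental group $\ker\phi$. The Cheeger--Gromov invariant \cite{ChG} is
\[ \rho(Y,\phi)=\eta(Y)-\eta^{(2)}(Y_\phi), \]
and it is independent of the metric. We use the following properties; see \cite[Section 5]{COT03}, \cite[Section 5]{COT04} and \cite[Section 2]{CT}.
\begin{enumerate}
\item[(R1)] It depends only on $Y$ and $\ker\phi$, and it changes sign with the orientation.
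\item[(R2)] If $U$ is a compact oriented topological $4$-manifold with a map $\pi_1(U)\to G$, then the sum of $\rho$ over the components of $\partial U$ is $\sigma^{(2)}(U)-\sigma(U)$. Here $\sigma^{(2)}$ is the signature of the intersection form on $H_2(U;\mathcal UG)$, where $\mathcal UG$ is the algebra of affiliated operators.
\item[(R3)] For the $0$-surgery on a knot $J$, with $\phi$ the abelianisation, $\rho=\int_{S^1}\sigma_\omega(J)$. The circle has total length $1$.
\end{enumerate}

\begin{lemma}\label{Lemma:gluing}
Let $A$, $B$ and $C$ be compact connected oriented $3$-manifolds, each with boundary the oriented torus $T^2$. Map the fundamental group of their union to $G$, so that $\pi_1(T^2)$ has infinite image. Suppose that two of the three manifolds kill the same line in $H_1(T^2;\Q)$. Then
\[ \rho(A\cup-C)=\rho(A\cup-B)+\rho(B\cup-C). \]
\end{lemma}

\begin{proof}
Glue $(A\cup-B)\times[0,1]$ to $(B\cup-C)\times[0,1]$ along $B\times\{1\}$. This gives a cobordism $U$ between the two sides of the equation, and $U$ is homotopy equivalent to $A\cup B\cup C$.

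The torus is acyclic over $\mathcal UG$, so $H_2(U;\mathcal UG)$ is generated by classes from $A$, $B$ and $C$. These come from $\partial U$, so $\sigma^{(2)}(U)=0$.

Over $\Q$, the remaining classes correspond to triples $(a,b,c)$ with $a+b+c=0$, whose entries lie in the three lines. As two of the lines agree, each such triple is a sum of such triples having a zero entry. These also come from $\partial U$, so $\sigma(U)=0$. Now apply (R2).
\end{proof}

\subsection{The homomorphism}

Let $\Delta_K\neq1$ and put $\overline G_K=G_K/\gamma_\infty(\pi_K)$. Since $\theta\neq0$ and $H_2(X_\infty;\Q)=0$, sequence \eqref{Eq:quadratic} shows that $\lambda\notin\gamma_3(\pi_K)$. So $\mu$ and $\lambda$ generate a copy of $\Z^2$ in $\overline G_K$. We cannot use the $0$-surgery, which kills $\lambda$, and so we close up $X$ in another way.

Let $\Sigma$ be a once-punctured torus. Its fundamental group maps onto the integral Heisenberg group $\Heis$, taking $\partial\Sigma$ to a generator of the centre.

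\begin{definition}
Let $N_K=X\cup(S^1\times\Sigma)$, with $\mu$ glued to $S^1$ and $\lambda$ to $\partial\Sigma$, and orient it using $X\subset S^3$. Let
\[ \phi_K\colon\pi_1(N_K)\longrightarrow\widehat G_K:=\overline G_K*_{\Z^2}(\Z\times\Heis) \]
be the natural surjection. Define $\rho_\infty(K)=\rho(N_K,\phi_K)$.
\end{definition}

Each factor of $S^1\times\Sigma$ has a reflection which preserves the kernel of the map to $\Z\times\Heis$. So the signs in the gluing do not matter, and $\rho_\infty(-K)=-\rho_\infty(K)$.

\begin{theorem}\label{Thm:homomorphism}
There is a homomorphism $\Can\to\R$ which takes each anisotropic knot $K$ to $\rho_\infty(K)$. In particular, if $\rho_\infty(K)\neq0$ then $K$ has infinite order in $\C$.
\end{theorem}

\begin{proof}
The inverse of an anisotropic knot is anisotropic. So it suffices to show that $\sum_i\rho_\infty(K_i)=0$ whenever the $K_i$ are anisotropic and $K_1\#\dots\#K_n$ is slice. Take $W$, $M$ and $\Gamma$ as in Section \ref{Sec:exterior}, and let $G_0=\pi_1(W)/\gamma_\infty(\Gamma)$.

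\textbf{Step 1: $\rho(M)=0$ over $G_0$.} Each group $\pi_1(W)/\gamma_k(\Gamma)$ is poly-torsion-free-abelian. Over such a group all $L^2$ Betti numbers of $W$ vanish, because the meridian is non-trivial and its inclusion in $W$ is a homology equivalence \cite[Sections 2 and 5]{COT03}. These groups form a tower of amenable quotients of $G_0$ whose kernels intersect trivially, and $L^2$ Betti numbers converge along such towers \cite{Clair}. So they vanish over $G_0$. Hence $\sigma^{(2)}(W)=0=\sigma(W)$, and (R2) applies.

\textbf{Step 2: removing the knots.} By Lemma \ref{Lemma:linear} and Theorem \ref{Thm:injective}, every $\overline G_{K_i}$ embeds in $G_0$. Put $M_0=M$. Form $M_i$ from $M_{i-1}$ by replacing $X_i$ with a copy of $S^1\times\Sigma$, and map its fundamental group to
\[ G_i=G_{i-1}*_{\langle\mu_i,\lambda_i\rangle}(\Z\times\Heis). \]
By the normal form theorem for amalgams, both $G_{i-1}$ and $\widehat G_{K_i}$ embed in $G_i$. Both $X_i$ and $S^1\times\Sigma$ kill $\lambda_i$ in homology. Lemma \ref{Lemma:gluing} and (R1) therefore give
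\[ \rho(M_{i-1})=\rho_\infty(K_i)+\rho(M_i). \]

\textbf{Step 3: what is left.} We have $M_n=S^1\times\Sigma_n$, where $\Sigma_n$ is a closed surface of genus $n$. The abelianisation $G_0\to\Z$ extends over $G_n$, taking the circle to $1$ and $\pi_1(\Sigma_n)$ to $0$. So the kernel of $\pi_1(M_n)\to G_n$ lies in $\pi_1(\Sigma_n)$, and it is preserved by reflection of the circle. By (R1), $\rho(M_n)=0$.

Adding up, $\sum_i\rho_\infty(K_i)=\rho(M_0)-\rho(M_n)=0$.
\end{proof}

\subsection{Hyperbolic knots}

We shall approximate the knot complement by its Dehn fillings. The next lemma uses the standard heat kernel argument for the convergence of eta invariants; compare \cite{ChG} and \cite{LS}.

\begin{lemma}\label{Lemma:limit}
Let $\phi\colon\pi_1(Y)\to G$ be onto, and suppose that all $L^2$ Betti numbers of $Y_\phi$ vanish. Let $q_n$ be homomorphisms from $G$ such that each $g\neq1$ has $q_n(g)\neq1$ for large $n$. Then $\rho(Y,q_n\phi)\to\rho(Y,\phi)$.
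\end{lemma}

\begin{proof}
Fix a metric on $Y$ and let $D$ be the signature operator. On any regular cover,
\[ \eta^{(2)}=\frac1{\sqrt\pi}\int_0^\infty s^{-1/2}\,\tr\bigl(De^{-sD^2}\bigr)\,ds, \]
where the trace is integrated over a fundamental domain.

The heat kernel of $Y_{q_n\phi}$ is the sum of the translates of that of $Y_\phi$ by $\ker q_n$. The minimal displacement of a non-trivial element of $\ker q_n$ tends to infinity. So, by the Gaussian off-diagonal estimates, the difference between the traces of $De^{-sD^2}$ on the two covers tends to zero uniformly on any interval $(0,s_0]$. The same is true for $e^{-sD^2}$.

For real $x$ we have $\bigl|\pi^{-1/2}\int_{s_0}^\infty s^{-1/2}xe^{-sx^2}ds\bigr|\leq e^{-s_0x^2}$. Hence
\[ \limsup_n\bigl|\rho(Y,q_n\phi)-\rho(Y,\phi)\bigr|\leq2\tr\bigl(e^{-s_0D^2}\bigr), \]
with the trace taken on $Y_\phi$. As $s_0\to\infty$ this trace tends to the von Neumann dimension of $\ker D$, which is zero.
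\end{proof}

\begin{theorem}\label{Thm:eta}
Let $K$ be hyperbolic, anisotropic and RTFN. Then the limit
\[ \eta(K):=\lim_{n\to\infty}\tfrac12\bigl(\eta(S^3_{1/n}(K))+\eta(S^3_{-1/n}(K))\bigr) \]
exists and equals $\rho_\infty(K)$. Consequently:
\begin{enumerate}
\item if $K_1,\dots,K_r$ are such knots and $\sum a_iK_i=0$ in $\C$, then $\sum a_i\eta(K_i)=0$;
\item if $\cs(K)$ is neither $0$ nor $1/4$, then $K$ has infinite order in $\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $Y_n=S^3_{1/n}(K)$. By Thurston's Dehn surgery theorem, $Y_n$ is hyperbolic for large $|n|$, the core of the filling is a geodesic, and the holonomies converge to a faithful representation of $G_K$. In $\pi_1(Y_n)$ we have $\mu=\lambda^{-n}$, and $\lambda$ has infinite order. As $K$ is RTFN, $\overline G_K=G_K$. So there is a homomorphism
\[ q_n\colon\widehat G_K=G_K*_{\Z^2}(\Z\times\Heis)\longrightarrow\pi_1(Y_n)*_{\langle\lambda\rangle}\Heis. \]

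Each non-trivial element of $G_K$ survives for large $|n|$. An element of $G_K$ outside $\Z^2$ does not commute with $\mu$, so for large $|n|$ its image lies outside $\langle\lambda\rangle$. An element of $\Z\times\Heis$ outside $\Z^2$ always maps outside $\langle\lambda\rangle$. Thus each reduced word stays reduced for large $|n|$, and each non-trivial element of $\widehat G_K$ eventually survives.

The pieces $X$, $S^1\times\Sigma$ and $\partial X$ are $L^2$-acyclic over $\widehat G_K$ \cite[Chapters 1 and 4]{Luck}, and hence so is $N_K$. By Lemma \ref{Lemma:limit},
\[ \rho(N_K,q_n\phi_K)\to\rho_\infty(K)\qquad\text{as }|n|\to\infty. \]

Let $Z_n$ be the filling of $S^1\times\Sigma$ which kills $\mu\lambda^n$, together with its map to $\Heis$. Apply Lemma \ref{Lemma:gluing} to $X$, the filling torus and $S^1\times\Sigma$. We obtain
\[ \rho(N_K,q_n\phi_K)=\rho(Y_n,\mathrm{id})+\rho(Z_n). \]
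Reflection of $S^1$ identifies $Z_{-n}$ with $-Z_n$ over $\Heis$, so $\rho(Z_n)+\rho(Z_{-n})=0$. Every point of hyperbolic space is fixed by an orientation-reversing isometry, so the pointwise trace of $De^{-sD^2}$ vanishes there. Hence $\rho(Y_n,\mathrm{id})=\eta(Y_n)$. Averaging over $\pm n$ gives $\eta(K)=\rho_\infty(K)$, and (1) follows from Theorem \ref{Thm:homomorphism}.

For (2) we use two known facts, both described in \cite{CGHN}. By Atiyah, Patodi and Singer \cite{APS}, $3\eta(Y_n)\equiv2\cs(Y_n)$ modulo $1$. By Yoshida \cite{Yoshida}, $\cs(Y_n)$ tends to $\cs(K)$ modulo $1/2$ once it is corrected by a fixed multiple of the rotation angle of the core geodesic. Our core is homotopic to $\lambda$, whose holonomy tends to a parabolic, so this angle tends to zero. Therefore $6\eta(K)\equiv4\cs(K)$ modulo $1$. If $K$ has finite order then $\eta(K)=0$, and so $4\cs(K)$ is an integer.
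\end{proof}

\section{Examples}

Satellites let us see how far into the knot group $\rho_\infty$ reaches. Let $c$ be an unknotted curve having linking number zero with a knot $R$. The exterior of the satellite $R(c,J)$ is obtained from that of $R$ by replacing a neighbourhood of $c$ with the exterior of $J$.

\begin{proposition}\label{Prop:satellite}
If $R$ is anisotropic and $c\notin\gamma_\infty(\pi_R)$, then $R(c,J)$ is anisotropic and
\[ \rho_\infty(R(c,J))=\rho_\infty(R)+\int_{S^1}\sigma_\omega(J). \]
\end{proposition}

\begin{proof}
Put $K=R(c,J)$. Collapsing the exterior of $J$ to a solid torus gives a degree one map from the exterior of $K$ to that of $R$. It is a homology equivalence of infinite cyclic covers and an isometry of Blanchfield forms. So $K$ is anisotropic, and by Stallings' theorem \cite{Stallings65} the surjection $G_K\to G_R$ induces an isomorphism $\overline G_K\cong\overline G_R$.

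In this group $c$ has infinite order, and the group of $J$ maps onto $\langle c\rangle$ by abelianisation. Apply Lemma \ref{Lemma:gluing} to the exterior of $J$, the neighbourhood of $c$, and the complement of that neighbourhood in $N_R$. The first two pieces kill the same line and together form the $0$-surgery on $J$. The formula follows from (R3).
\end{proof}

Combining this with Theorem \ref{Thm:homomorphism} gives the following.

\begin{corollary}\label{Cor:satellite}
Let $R$ be anisotropic and RTFN, and let $c$ represent any non-trivial element of $\pi_R$. Then the concordance class of $R(c,J)$ determines $\int_{S^1}\sigma_\omega(J)$. If $R$ has finite order and this integral is non-zero, then $R(c,J)$ has infinite order.
\end{corollary}

\begin{example}
Let $R$ be the figure-eight knot and let $J=3_1\#3_1$, which has Arf invariant zero and non-zero signature integral. Then $K=R(c,J)$ has infinite order for \emph{every} homotopically essential axis $c$ of linking number zero.

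The group $\pi_R$ is free of rank two, so we can choose such a $c$ in the $h$-th derived subgroup of $G_R$, for any $h\geq1$. Then $K\#-R$ lies in the term $\CF_h$ of the solvable filtration \cite[Proposition 3.1]{COT04}, and $K$ has order $2$ in $\C/\CF_h$. So $\rho_\infty$ is not determined by any finite stage of that filtration.
\end{example}

\begin{example}
Let $D_n(J)$ be the $n$-twisted double of $J$, and let $U$ be the unknot. For $n=m(m+1)\neq0$, Collins \cite[Chapter 9]{Collins} showed that sliceness of $D_n(J)$ forces $\int_{S^1}\sigma_\omega(J)$ to take one particular value.

If $n$ is not of the form $m(m+1)$, then the Alexander polynomial $nt^2-(2n+1)t+n$ is irreducible, and the axis generates the Alexander module. So Proposition \ref{Prop:satellite} covers all the remaining twistings: $D_n(J)$ has infinite order unless $\int_{S^1}\sigma_\omega(J)=-\rho_\infty(D_n(U))$. Apart from the trefoil, these twist knots $D_n(U)$ are hyperbolic two-bridge knots, and the exceptional value is $-\eta(D_n(U))$.
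\end{example}

\section{Further work}

\subsection{Which knots are RTFN?}

Theorem \ref{Thm:homomorphism} needs only anisotropy. The RTFN condition enters when we identify $\rho_\infty$ with a number that can be computed from the hyperbolic structure. Any extension of the results of \cite{MM} and \cite{Johnson} would extend Theorem \ref{Thm:eta} with it.

\subsection{Beyond anisotropic knots}

Some hypothesis on the Blanchfield form is needed. The stevedore knot is RTFN, but its ribbon concordance to the unknot kills half of its Alexander module. Proposition \ref{Prop:derivation} does not use anisotropy, so the group $H$ still splits whenever $N\neq1$. It would be interesting to extract a concordance invariant from the factor which contains the longitude.

\end{document}
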